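\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}^n}

\begin{document}

\title{Cones and smooth divisors of a projective hypersurface.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

The ground field is algebraically closed of characteristic zero. In line with
Hartshorne's conjecture, one expects a smooth codimension two subvariety
$X\subset\Pn$, $n\geq5$, to be a complete intersection whenever it is
\emph{subcanonical}, that is, $\omega_X\simeq\oc_X(e)$ for some $e$. Ellia and
Franco showed that the counterexamples lying on a given hypersurface have bounded
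degree. The purpose of this note is to give a simple proof of their theorem:

\begin{theorem}[\cite{EF2}]
\label{main}
Let $X$ be a smooth variety of dimension $n-2$ lying on an integral hypersurface
$\Sigma\subset\Pn$ of degree $s$, where $n\geq5$. Suppose that $X$ is not a
complete intersection and, when $n=5$, that it is subcanonical. Then its degree
satisfies
$$d(X)\leq\frac{s(s-1)[(s-1)^2-n+1]}{n-1}+1.$$
\end{theorem}

The argument gives more, namely a bound which is cubic in $s$:

\begin{theorem}
\label{cubic}
Under the same hypotheses,
$$d(X)\leq\frac{(s-n+4)[(s-1)^2-n+1]}{n-4}+1.$$
\end{theorem}

We know of two earlier proofs of Theorem \ref{main}. Both start, as we do, by
lifting the equation of a hypersurface of least degree through $X$ to a section
$\sigma$ of a rank two bundle, with zero scheme $Z$. The proof in \cite{EF2} uses
liaison inside $X$, with two cases according to the dimension of $X\cap Z$,
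together with an inequality of Ellingsrud and Peskine \cite{EP}. Ellia, Franco
and Gruson (\cite{EFG}, Section 1) found a much shorter proof, the closest to
ours, in which the global generation of the twisted normal bundle $N_X(-1)$ gives
Segre class inequalities in degrees two and three. Both proofs conclude by applying
Ran's complete intersection theorem \cite{R} to the possibly non reduced scheme
$Z$. For $n\geq6$ a cubic bound already appears in \cite{EFG}, as do bounds of
lower order in $s$ for $n\geq7$. For $n=5$ the bound of \cite{EFG} is the quartic
one of Theorem \ref{main}.

Our proof needs neither Ran's theorem nor the inequality in degree three, and
it involves no liaison. One observation takes their place: \emph{a projective
variety is a hyperplane section of the cone over it}. So, on the cone over a
variety where $\sigma$ vanishes, we can divide $\sigma$ by a linear form, and
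then start again (Lemma \ref{cones}). We put the vertex on $X$. After $n-4$
divisions a surface mapping to $X$ still remains, and the inequality in degree
two on this surface bounds both $d(X)$ and $e$. After $n-1$ divisions a line
remains, and it shows that $d(Z)\geq n-1$.

Several ideas are borrowed. The existence of such a multisecant line, under the
same hypothesis on Chern classes, is Ran's key observation in \cite{R}; Lemma
\ref{cones} reproves it. Lemma \ref{pos} is the surface case of the positivity
lemma of \cite{EFG}, and goes back to \cite{EP}. Sharpening the inequality of
\cite{EP} by dividing $\sigma$ is an idea of \cite{EF}, where it is used when
$X\cap Z$ contains a divisor of $X$ or a plane. Our contribution is to make the
division always possible by passing to cones.

Apart from the formal properties of Chern classes, the proof quotes three
classical facts. (They pass from $\mathbb{C}$ to our field by the Lefschetz
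principle.)
\begin{itemize}
\item[(A)] (Barth--Larsen, \cite{L}.) If $X\subset\Pn$ is smooth of codimension
two and $n\geq6$, then $\operatorname{Pic}(X)$ is generated by $\oc_X(1)$. In
particular $X$ is subcanonical.
\item[(B)] (Serre's construction, \cite{OSS}, I.5.1.1.) If $X\subset\Pn$,
$n\geq3$, is smooth of codimension two and $\omega_X\simeq\oc_X(e)$, then $X$ is
the zero scheme of a section of a rank two bundle $E$ with $c_1(E)=e+n+1$,
$c_2(E)=d(X)$ and $E|_X\simeq N_X$.
\item[(C)] (Schwarzenberger's inequality, see \cite{B}.) Let $F$ be a rank two
bundle on $\Pn$, $n\geq2$, which is stable: $H^0(F(x))=0$ for every integer $x$
with $c_1(F(x))\leq0$. Then $c_1(F)^2<4c_2(F)$.
\end{itemize}

\section{Reduction to a section of a rank two bundle.}

\begin{notations}
\label{not}
In Sections 1 and 2 we fix a smooth subvariety $X\subset\Pn$, $n\geq5$, of
codimension two and degree $d$, with $\omega_X\simeq\oc_X(e)$, and we suppose
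that it is not a complete intersection. In these two sections $s$ is the
\emph{least} degree of a non zero form vanishing on $X$, and $f$ is such a form.

Let $E$ and $\tau\in H^0(E)$ be given by (B), and put
$$c:=c_1(E)=e+n+1,\qquad a:=c_1(E(-1))=c-2,$$
$$q(x):=x^2-cx+d=c_2(E(-x))=c_2(E^*(x)).$$
As $X$ is smooth, $E(-1)|_X\simeq N_X(-1)$ is a quotient of $T_{\Pn}(-1)|_X$. It
is therefore globally generated, and $a\geq0$. Contraction with $\tau$ gives exact
sequences
\begin{equation}
\label{serre}
0\to\oc(x-c)\to E^*(x)\to\ic_X(x)\to0.
\end{equation}
Line bundles on $\Pn$ have no $H^1$, so $f=\langle\sigma,\tau\rangle$ for some
$\sigma\in H^0(E^*(s))$. We call $Z$ the zero scheme of $\sigma$.
\end{notations}

The following consequences of the minimality of $s$ are standard.

\begin{lemma}
\label{min}
With notations as in \ref{not}:
\begin{enumerate}
\item $Z$ is non empty of pure codimension two, so $q(s)=d(Z)>0$;
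\item there is a point $p\in X$ with $\sigma(p)\neq0$;
\item $q(x)>0$ for all $x\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) If $Z$ were empty, $E^*(s)$ would be an extension of two line bundles. It
would split, and $X$ would be a complete intersection. If $Z$ contained an
integral hypersurface $\{g=0\}$, then $f/g=\langle\sigma/g,\tau\rangle$ would
vanish on $X$, against the minimality of $s$.

2) Otherwise $f=\langle\sigma,\tau\rangle$ is a section of $\ic_X^2(s)$. Its
partial derivatives, which are not all zero, then vanish on $X$, again contrary
to minimality.

3) If $s\leq c/2$, then $q$ decreases on $(-\infty,s]$ and we use 1). If $s>c/2$,
every integer $x\leq c/2$ satisfies $x<s$ and $x<c$, so $H^0(E^*(x))=0$ by
\eqref{serre}. Thus $E^*$ is stable, and by (C) the polynomial $q$ has no real
root.
\end{proof}

\section{Cones and the speciality theorem.}

Both theorems of the introduction will be read off from the next statement.

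\begin{theorem}[Speciality theorem]
\label{spec}
With notations as in \ref{not}, the integer $a=e+n-1$ satisfies
$$d\leq(s-n+4)\,a+1\qquad\text{and}\qquad(n-4)\,a\leq(s-1)^2-n+1.$$
\end{theorem}

Its proof uses two lemmas. By a \emph{cone with vertex $v$} we mean an integral
closed subvariety of some projective space which is a union of lines through the
point $v$.

\begin{lemma}
\label{cones}
Let $F$ be a rank two bundle on $\Pn$ with $c_2(F(-j))\neq0$ for
$0\leq j\leq n-2$. Let $\sigma\in H^0(F)$ and let $p$ be a point with
$\sigma(p)\neq0$. For each $k=0,\dots,n-1$ there exist a cone $V$ of dimension
$n-k$ with vertex $v$, a morphism $\pi:V\to\Pn$ with
$\pi^*\oc(1)\simeq\oc_V(1)$ and $\pi(v)=p$, and a factorization
$$\pi^*\sigma=g\,\sigma_k,\qquad g\in H^0(\oc_V(k)),\quad
\sigma_k\in H^0(\pi^*F(-k)).$$
In particular $\sigma_k(v)\neq0$.
\end{lemma}

\begin{proof}
For $k=0$ take $V=\Pn$ and $v=p$. Suppose that $V\subset\bP^N$, $\pi$, $g$ and
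$\sigma_k$ have been found for some $k\leq n-2$. Since $\dim V\geq2$ and
$c_2(F(-k))\neq0$, the second Chern class of $\pi^*F(-k)$ has non zero degree. So
$\sigma_k$ vanishes somewhere. Its zero locus is locally given by two equations,
hence contains an integral closed subvariety $W$ of dimension $n-k-2$. Note that
$v\notin W$.

Let $V'\subset\bP^{N+1}$ be the cone over $W$. In coordinates
$(w:\lambda)=(w_0:\dots:w_N:\lambda)$, it is defined by the homogeneous ideal of
$W$. It has dimension $n-k-1$ and vertex $v'=(0:1)$. Choose a vector $\hat v$
representing $v$ and set
$$\rho:V'\to V,\qquad(w:\lambda)\mapsto(w+\lambda\hat v).$$
This map is defined everywhere because $v\notin W$, and it takes values in $V$
because $V$ is a cone with vertex $v$. We have $\rho^*\oc_V(1)\simeq\oc_{V'}(1)$
and $\rho(v')=v$.

The Cartier divisor $\{\lambda=0\}$ of $V'$ is the reduced scheme $W$, and $\rho$
restricts on it to the inclusion $W\subset V$. Hence $\rho^*\sigma_k$ vanishes on
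this divisor, that is, $\rho^*\sigma_k=\lambda\,\sigma_{k+1}$ for a section
$\sigma_{k+1}$ of $(\pi\rho)^*F(-k-1)$. Now $V'$, $\pi\rho$, $\lambda\rho^*g$ and
$\sigma_{k+1}$ are as required for $k+1$.
\end{proof}

\begin{lemma}
\label{pos}
Let $G$ be a globally generated rank two bundle on an integral projective surface
$S$. If $G$ has a non zero map to a line bundle $M$, then
$c_2(G)\leq c_1(G)\cdot c_1(M)$.
\end{lemma}

\begin{proof}
Write $c_i=c_i(G)$ and $m=c_1(M)$. On the integral threefold
$\operatorname{Proj}(\operatorname{Sym}G)$ the tautological class $\xi$ is base
point free. It satisfies $\xi^3=c_1^2-c_2$, and $\xi^2\cdot A=c_1\cdot A$ for
every Cartier class $A$ coming from $S$. The given map is a non zero section of
$G^*\otimes M\simeq G\otimes\det G^*\otimes M$, so it defines an effective divisor
of class $\xi-c_1+m$. Therefore
$$0\leq\xi^2\cdot(\xi-c_1+m)=c_1\cdot m-c_2.\qedhere$$
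\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
By Lemma \ref{min} we may apply Lemma \ref{cones} to $F=E^*(s)$ and $\sigma$,
with $p\in X$. We do so twice.

1) Take $k=n-4$, so that $\dim V=4$. The locus $\pi^{-1}(X)$ is locally given by
two equations and contains $v$, so it contains an integral projective surface $S$
through $v$. As $\pi$ maps $S$ into $X$, the bundle $G=\pi^*E(-1)|_S$ is globally
generated. The section $\sigma_k$ restricts to a map $G\to\oc_S(s-k-1)$, which is
non zero because $\sigma_k(v)\neq0$. After division by the degree of $S$, Lemma
\ref{pos} reads $q(1)\leq a(s-k-1)$. Since $q(1)=d-a-1$, this is the first
inequality:
\begin{equation}
\label{first}
d-1\leq(s-n+4)\,a.
\end{equation}

2) Take $k=n-1$. Now $V$ is a line, and $\pi$ maps it isomorphically onto a line
$L\subset\Pn$ through $p$. The section $\sigma|_L$ is non zero and divisible by a
form of degree $n-1$, so $Z\cap L$ is finite of length at least $n-1$. As
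$\dim Z=n-2$, the projection $Z\setminus L\to\bP^{n-2}$ from $L$ has finite or
empty general fibre. A general plane through $L$ thus cuts $Z$ in a finite scheme.
This scheme has length $c_2(F)=q(s)$ and contains $Z\cap L$. Using \eqref{first}
we obtain
$$n-1\leq q(s)=(s-1)^2+(d-1)-sa\leq(s-1)^2-(n-4)\,a,$$
which is the second inequality.
\end{proof}

\section{Proofs of \ref{cubic} and of \ref{main}.}

From now on $s$ is again the degree of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{cubic}]
By hypothesis or by (A), $X$ is subcanonical. Let $s_0\leq s$ be the least degree
of a hypersurface containing it. A linear space is a complete intersection, so
$d\geq2$, and Theorem \ref{spec} gives
$$1\leq d-1\leq(s_0-n+4)\,a,\qquad(n-4)\,a\leq(s_0-1)^2-n+1.$$
Since $a\geq0$, the three integers $a$, $s_0-n+4$ and $(s_0-1)^2-n+1$ are
positive. The last two do not decrease when $s_0$ is replaced by $s$, and the
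bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have just seen that $(s-1)^2-n+1>0$. As $n\geq5$, this forces $s\geq4$, and we
also have $n-1\leq4(n-4)$. Hence
$$\frac{s-n+4}{n-4}\leq\frac{s-1}{n-4}\leq\frac{4(s-1)}{n-1}
\leq\frac{s(s-1)}{n-1}.$$
Multiply by $(s-1)^2-n+1$ and apply Theorem \ref{cubic}.
\end{proof}

\begin{remark}
It is also shown in \cite{EF2}, by a case analysis, that a smooth fourfold lying
on a sextic of $\bP^6$ is a complete intersection. This too follows at once. For a
counterexample Theorem \ref{spec} would give $2(e+5)\leq20$, so $e\leq5$, whereas
by \cite{HS}, Cor.~6.2, a smooth fourfold of $\bP^6$ with $e\leq7$ is a complete
intersection.
\end{remark}

\end{document}
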